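\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lp}{\mathrm{loop}}

\begin{document}

\title{The one-loop effective potential and phase selection\\ for multicomponent $\Phi^4_3$ fields}
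\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the one-loop formula for the effective potential is asymptotically exact for three-dimensional scalar field theories in infinite volume. The field has any number of components, and the potential is any quartic polynomial with positive leading part. As $\hbar\to0$, the effective potential agrees up to $o(\hbar)$ with the convex hull of the Coleman--Weinberg potential, uniformly as the ultraviolet cutoff is removed. No symmetry, convexity or mass gap is assumed, so Goldstone modes, flat directions and phase coexistence are included. The proof combines the infrared bound with the stationary Langevin dynamics to obtain an equation of state in every pure phase. A comparison argument for a Hamilton--Jacobi equation then determines the pressure.

Two consequences follow for small $\hbar$. A cubic term forces a first-order transition with Landau's latent heat, as in the Potts and Landau--de Gennes field theories. When the classical minima are degenerate, the one-loop term selects among them.

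\medskip
\noindent\textbf{MSC2020 subject classifications:} Primary 81T08, 60H17; secondary 82B26, 81Q20, 35F21.
\end{abstract}

\tableofcontents

\section{Introduction}

The effective potential of a Euclidean field theory is the Legendre transform of its pressure in a constant external field. Its minimisers are the possible vacuum expectation values, and its affine pieces record the coexistence of phases. It is usually computed by the loop expansion of Coleman and Weinberg \cite{CW} and Jackiw \cite{Jackiw}. For a classical potential $V:\R^N\to\R$ in three dimensions, the first two terms are
\begin{equation}\label{eq:loop}
 U_\hbar=V+\hbar V_\lp,\qquad
 V_\lp(z)=-\frac1{12\pi}\tr\bigl(D^2V(z)\bigr)_+^{3/2}.
\end{equation}
We have inserted a positive part where the formal expression is complex.

The rigorous theory is most developed for one field in two dimensions. Glimm, Jaffe and Spencer \cite{GJS} and Imbrie \cite{Imbrie} constructed the low temperature phases by cluster expansions. Slade \cite{Slade} proved that the loop expansion is asymptotic at points where $V$ equals its convex hull and has nonzero curvature. In three dimensions, cluster expansions cover the weakly coupled massive phase \cite{FO,MS}, and spontaneous symmetry breaking was proved in \cite{FSS,CGW}. Leading order semiclassical asymptotics are known for $\Phi^4_3$ on a fixed torus \cite{Barashkov,KM} and for $\Phi^4_2$ in infinite volume \cite{BG}. Higher corrections for $\Phi^4_2$ on a torus appear in \cite{GST}.

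To our knowledge, the validity of \eqref{eq:loop} for general three-dimensional theories in infinite volume has remained open. The difficulty is that competing phases may be massless and unrelated by any symmetry. Their free energies must then be compared to precision $o(\hbar)$, uniformly in the ultraviolet cutoff.

We settle this question in three steps.

(1) We derive the one-loop equation of state in every pure phase, without constructing the phase or proving a mass gap.

(2) We show that the equations of state determine the pressure to the same precision. This includes the location of phase transitions and the Maxwell construction.

(3) We deduce Landau's criterion for first-order transitions and the selection of vacua by fluctuations, both for small $\hbar$.

\subsection{Framework and main result}

Fix $N\geq1$. Call $V:\R^N\to\R$ \emph{admissible} if it is a polynomial of degree four whose homogeneous quartic part $W_4$ is positive on the unit sphere. For $0<a\leq1$ and $L\in2a\mathbb N$, let $\T=(a\mathbb Z/L\mathbb Z)^3$ and $\int_\T=a^3\sum_{x\in\T}$. The lattice Laplacian $-\Delta_a$ has symbol $\lambda(k)=4a^{-2}\sum_i\sin^2(ak_i/2)$. Let $G_a$ be the kernel of $(1-\Delta_a)^{-1}$ on $a\mathbb Z^3$, and set
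\[
 c_1(a)=\int_{[-\pi/a,\pi/a]^3}\frac{dk}{(2\pi)^3\lambda(k)},\qquad
 c_2(a)=a^3\sum_{x\in a\mathbb Z^3}G_a(x)^3.
\]
The renormalised potential contains the usual tadpole and sunset counterterms:
\begin{equation}\label{eq:ren}
 V_{\rm ren}=V-\frac{\hbar c_1}2\tr D^2V+\frac{\hbar^2c_2}{12}\sum_{i,j,k}(\partial_{ijk}V)^2.
\end{equation}
For $h\in\R^N$, consider the probability measure on $\phi:\T\to\R^N$ given by
\begin{equation}\label{eq:measure}
 \frac1{\mathcal Z_L(h)}\exp\left[-\frac1\hbar\int_\T
 \left(-\frac12\phi\cdot\Delta_a\phi+V_{\rm ren}(\phi)-h\cdot\phi\right)\right]\prod_xd\phi(x).
\end{equation}
The pressure and the effective potential are
\[
 P(h)=\lim_{L\to\infty}\frac\hbar{L^3}\log\mathcal Z_L(h),\qquad
 \Gamma(z)=\sup_h\{h\cdot z-P(h)+P(0)\}.
\]
The limit exists and is finite and convex \cite{LP}. Subtracting $P(0)$ removes the divergent vacuum energy. A \emph{pure magnetisation} at $h$ is an extreme point of the subdifferential $\partial P(h)$. We write $U^*$ for the Legendre transform of $U$, so that $U^{**}$ is its convex hull.

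\begin{theorem}\label{thm:main}
Let $V$ be admissible. For every $r,\epsilon>0$ there is $\delta>0$ such that the following statements hold whenever $0<a,\hbar\leq\delta$.
\begin{enumerate}[label=(\alph*)]
\item For $|h|\leq r$, $\ |P(h)-P(0)-U_\hbar^*(h)+U_\hbar^*(0)|\leq\epsilon\hbar$.
\item For $|z|\leq r$, $\ |\Gamma(z)-U_\hbar^{**}(z)+\min U_\hbar|\leq\epsilon\hbar$.
\item For $|h|\leq r$, every pure magnetisation $m$ at $h$ satisfies $|h-\nabla U_\hbar(m)|\leq\epsilon\hbar$.
\end{enumerate}
\end{theorem}

There is no relation between $a$ and $\hbar$. In particular, one may send $a\to0$ at fixed $\hbar$, and the estimates hold for every continuum limit point; see Remark~\ref{rem:continuum}. We do not prove uniqueness of that limit or a rate beyond $o(\hbar)$.

The proof starts from the infrared bound. In a pure phase, it shows that $(\phi-m)/\sqrt\hbar$ is no larger than a massless free field. This bound alone does not control the renormalised nonlinearity, but it is subcritical for the Langevin equation. Interpolating it against the paracontrolled remainder closes a regularity estimate in spaces of stationary random fields. No spatial weights or localisation are needed.

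The resulting equation of state holds in each phase separately and leaves their relative free energies undetermined. To compare them, we add a mass term $t|z|^2/2$. The pressure is then an approximate convex solution of a Hamilton--Jacobi equation in $(t,h)$. Following its characteristics to large $t$, where there is only one phase, identifies it.

\subsection{Implications for phase diagrams}

\paragraph{Landau's criterion.}
Landau \cite{Landau} predicted that a cubic term in the order parameter makes the ordering transition discontinuous. Theorem~\ref{thm:landau} proves this for small $\hbar$ and every nonzero homogeneous cubic term. The transition point converges to Landau's value, and his latent heat is an asymptotic lower bound. The examples include the three-state Potts field theory and the isotropic--nematic transition. In contrast with \cite{FSS,CGW}, the coexisting phases are not related by a symmetry.

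\paragraph{Order by disorder.}
If $V$ has an accidentally degenerate set of minima, fluctuations are expected to select among them \cite{Weinberg,Villain}. For lattice spin systems, such selection was proved in \cite{BCK}. Theorem~\ref{thm:selection} shows, uniformly in the cutoff, that the pure magnetisations approach the classical minima at which $\tr(D^2V)^{3/2}$ is largest.

\paragraph{Comparison with earlier methods.}
At fixed lattice spacing, the infrared bound was used for low temperature expansions in \cite{BFLLS,GO} and for first-order transitions in \cite{BC}. We follow these works in using it as the only a priori estimate on fluctuations. Bounds on the invariant measure were used as an input for the $\Phi^4_3$ dynamics in \cite{HM}. Our ansatz is a pointwise form of the paracontrolled ansatz \cite{GIP,CC}, and the Gaussian estimates adapt the diagram bounds of \cite{Hairer,MWX}. We prove them here because we need them for vector fields, uniformly in both $a$ and $L$. The selection of a Hamilton--Jacobi solution by convexity is known for mean field models \cite{CMX}. We use a quantitative form of that idea.

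\paragraph{Organisation of the paper.}
Section~\ref{sec:gauss} contains the Gaussian estimates. Section~\ref{sec:eos} derives the equation of state, and Section~\ref{sec:pressure} proves Theorem~\ref{thm:main}. Sections~\ref{sec:landau} and \ref{sec:selection} give the two applications.

\section{Estimates for stationary Gaussian fields}\label{sec:gauss}

In this section, constants are uniform in $a\leq1$ and $L\geq1$.

\subsection{Besov bounds for stationary fields}

For $y=(t,x)\in\R\times\T$, put $|y|=|t|^{1/2}+|x|$. Frequencies $q=(\omega,k)$ carry the measure $dq=(2\pi)^{-1}d\omega\,L^{-3}\sum_k$. We take $k_i\in[-\pi/a,\pi/a]$ modulo $2\pi/a$ and set
\[
 |q|=\max\{|\omega|^{1/2},|k_1|,|k_2|,|k_3|\},\qquad \la q\ra=1+|q|.
\]
A ball of radius $\ell\geq1$ has measure at most $C\ell^5$. Dyadic summation therefore gives
\begin{equation}\label{eq:conv}
 \int\la l\ra^{-\alpha}\la q-l\ra^{-\beta}\,dl\leq C\la q\ra^{5-\alpha-\beta},
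 \qquad \alpha,\beta<5<\alpha+\beta.
\end{equation}
If the integral is restricted to $\la l\ra\asymp\la q-l\ra$, only $\alpha+\beta>5$ is needed.

The operator $\cI=(\partial_t-\Delta_a+1)^{-1}$ has symbol $\mathsf s(q)=(i\omega+\lambda(k)+1)^{-1}$. It satisfies
\begin{equation}\label{eq:symbol}
 |\mathsf s(l)|\leq C\la l\ra^{-2},\qquad
 |\mathsf s(l+q)-\mathsf s(l)|\leq C\la q\ra\la l\ra^{-3}\quad\text{if }|q|\leq\la l\ra/2.
\end{equation}

Fix a smooth even $\chi:\R\to[0,1]$, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $j\geq0$, let $S_j$ have symbol $\chi(4^{-j}\omega)\prod_i\chi(2^{-j}k_i)$. The product over $i$ is omitted when $2^{j+1}>\pi/a$. Put $S_j=0$ for $j<0$, and write
\[
 f_j=(S_j-S_{j-1})f,\qquad \tilde f_j=\sum_{|i-j|\leq3}f_i.
\]
For $j\geq1$, the block $f_j$ has frequencies in $2^{j-1}\leq|q|\leq2^{j+1}$. Let $K_j$ and $K_j^\cI$ be the kernels of $f\mapsto f_j$ and $f\mapsto(\cI f)_j$. Their symbols are smooth and periodic in $k$. Rescaling and integrating by parts in the inversion formula gives
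\begin{equation}\label{eq:kernels}
 \int\bigl(|K_j(y)|+4^j|K_j^\cI(y)|\bigr)(1+2^j|y|)\,dy\leq C.
\end{equation}
Products decompose as $ff'=f\prec f'+f\circ f'+f\succ f'$, where
\[
 f\prec f'=\sum_j(S_{j-4}f)f'_j,\qquad
 f\circ f'=\sum_j\tilde f_jf'_j,\qquad
 f\succ f'=\sum_jf_jS_{j-4}f'.
\]

All random fields below are jointly stationary in space and time. We write $\|f\|_p$ for the $L^p(\Omega)$ norm of $f$ at one point, and
\[
 \|f\|_{s,p}=\sup_{j\geq0}2^{js}\|f_j\|_p.
\]
The notation $f\in\cC^s$ means that $\|f\|_{s,p}\leq C_p$ for all $p<\infty$, with uniform constants.

\begin{lemma}\label{lem:besov}
Let $1/p=1/p_1+1/p_2\leq1$. Then
\begin{align*}
 \|f\prec f'\|_{s,p}&\leq C\|f\|_{p_1}\|f'\|_{s,p_2},\\
 \|f\prec f'\|_{s+s',p}&\leq C\|f\|_{s',p_1}\|f'\|_{s,p_2}&&\text{if }s'<0,\\
 \|f\circ f'\|_{s+s',p}&\leq C\|f\|_{s',p_1}\|f'\|_{s,p_2}&&\text{if }s+s'>0.
\end{align*}
Also $\|\cI f\|_{s+2,p}\leq C\|f\|_{s,p}$. For $0<s<1$,
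\[
 \|f(\cdot+y)-f\|_p\leq C|y|^s\|f\|_{s,p},\qquad
 \|f-S_jf\|_p\leq C2^{-js}\|f\|_{s,p}.
\]
\end{lemma}

\begin{proof}
Stationarity and Minkowski's inequality give $\|K*f\|_p\leq\|K\|_{L^1}\|f\|_p$. The product $(S_{j-4}f)f'_j$ contributes only to blocks $i$ with $|i-j|\leq2$, and $\tilde f_jf'_j$ only to blocks $i\leq j+C$. H\"older's inequality and summation give the three product bounds. The bound for $\cI$ follows from \eqref{eq:kernels}. Finally, $f_j=S_{j+1}f_j$ gives $\|f_j(\cdot+y)-f_j\|_p\leq C\min\{1,2^j|y|\}\|f_j\|_p$. Summing over $j$ proves the last two estimates.
\end{proof}

\subsection{Wick products}

Let $\xi$ be an $\R^N$-valued space-time white noise on $\R\times\T$, and put $X=\sqrt2\,\cI\xi$. Its components are independent. Their equal time covariance is the kernel $G_\T$ of $(1-\Delta_a)^{-1}$ on $\T$. Set
\[
 \bar c_1=G_\T(0),\qquad \bar c_2=\int_\T G_\T^3.
\]
We write $X^{:n:}$ for the Wick tensor power with variance $\bar c_1$.

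Let $\sT$ and $\sQ$ be symmetric tensors of orders three and four in a bounded set, and let $0<g\leq1$. Juxtaposition of tensors denotes contraction. Define
\begin{equation}\label{eq:objects}
\begin{gathered}
 A=\tfrac12\sQ X^{:2:},\qquad B=g^2\cI A,\qquad
 Y=\cI\bigl(\tfrac g2\sT X^{:2:}+\tfrac{g^2}6\sQ X^{:3:}\bigr),\\
 (b_0)_i=\frac{g\bar c_2}6\sum_{j,k,l}\sQ_{ijkl}\sT_{jkl},\qquad
 b_{in}=\frac{g^2\bar c_2}6\sum_{j,k,l}\sQ_{ijkl}\sQ_{jkln}.
\end{gathered}
\end{equation}
Thus $A$, $B$ and $b$ are matrices, while $Y$ and $b_0$ are vectors.

\begin{lemma}\label{lem:wick}
We have $X^{:n:}\in\cC^{-n/2}$ for $n\leq3$, and hence $A\in\cC^{-1}$, $B\in\cC^1$ and $Y\in\cC^{1/2}$. Moreover,
\[
 X\circ Y\in\cC^{-1/20},\qquad A\circ B-b\in\cC^{-1/20},\qquad
 A\circ Y-b_0-bX\in\cC^{-3/5}.
\]
\end{lemma}

\begin{proof}
By Gaussian hypercontractivity it suffices to take $p=2$. A field with spectral density at most $C\la q\ra^{-5-2s}$ is bounded in $\|\cdot\|_{s,2}$. Each component of $X$ has density $\sigma_1=2|\mathsf s|^2$. By \eqref{eq:conv}, its $n$-fold convolution satisfies
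\[
 \sigma_n(q)\leq C\la q\ra^{n-5},\qquad n\leq3.
\]
This proves the first assertions.

Now consider a component of $X^{:n:}\circ\cI X^{:n':}$, with $n\in\{1,2\}$ and $n'\in\{2,3\}$. Let $\mathsf r(q_1,q_2)$ be the symbol of the resonant product. It is bounded and supported where $\la q_1\ra\asymp\la q_2\ra$. It equals one when $|q_1+q_2|\leq\la q_1\ra/C$. Expand by Wick's formula according to the number of contractions between the two factors. Up to a constant, the spectral density of each term is bounded by the integrated square of its unsymmetrised kernel.

\emph{No contraction.}
The restricted form of \eqref{eq:conv} bounds the density by
\[
 C\int\mathsf r(l,q-l)^2\la l\ra^{n-5}\la q-l\ra^{n'-9}\,dl\leq C\la q\ra^{n+n'-9}.
\]

\emph{One contraction.}
Let $q_1$ and $q_2$ be the total frequencies of the uncontracted fields in the two factors, and put $q=q_1+q_2$. The contraction produces the factor
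\[
 J=\int\sigma_1(l)\,\mathsf s(q_2+l)\,\mathsf r(q_1-l,q_2+l)\,dl.
\]
By \eqref{eq:conv}, $|J|\leq C\la q_2\ra^{-1}$. On the support of $\mathsf r$ we also have $\la q_2+l\ra\geq\la q\ra/C$. The region $\la l\ra\leq\la q\ra$ therefore contributes at most $C\la q\ra^{-1}$. So does its complement, since the integrand is at most $C(\la l\ra^{-6}+\la q_2+l\ra^{-6})$. Hence
\[
 |J|\leq C(\la q\ra+\la q_2\ra)^{-1}.
\]
If $n=1$, then $q_2=q$ and the density is at most $C\la q\ra^{n'-8}$. If $n=2$, it is at most
\[
 C\int\la q-q_2\ra^{-4}\la q_2\ra^{n'-6}(\la q\ra+\la q_2\ra)^{-2}\,dq_2\leq C\la q\ra^{n'-7}.
\]
In both cases the exponent is again $n+n'-9$. Thus all terms considered so far lie in $\cC^{2-(n+n')/2}$.

\emph{Two contractions.}
Here $n=2$. Each such term applies to the remaining factor, $1$ or $X$, the multiplier
\[
 J_2(q)=\int\sigma_2(l)\,\mathsf s(q+l)\,\mathsf r(-l,q+l)\,dl.
\]
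The covariance of $X$ at time separation $t\geq0$ is $C_t=e^{t(\Delta_a-1)}G_\T$, and the kernel of $\cI$ is $-\partial_tC_t$. Therefore
\[
 J_2(0)=-\int_0^\infty\!\!\int_\T C_t^2\,\partial_tC_t\,dt=\frac{\bar c_2}3.
\]
In $J_2(q)-J_2(0)$, the region $\la l\ra\leq C\la q\ra$ contributes at most $C\log(2+|q|)$, since both integrands are bounded by $C\la l\ra^{-5}$. In its complement $\mathsf r=1$, and \eqref{eq:symbol} gives a bounded contribution. Thus $J_2-J_2(0)$ applied to $X$ lies in $\cC^{-3/5}$.

There are two double contractions when $n'=2$ and six when $n'=3$. With the coefficients in \eqref{eq:objects}, the terms containing $J_2(0)$ are exactly $b$ in $A\circ B$ and $b_0+bX$ in $A\circ Y$.
\end{proof}

\section{From the infrared bound to the equation of state}\label{sec:eos}

\subsection{Setting and statement of the result}

In this section, the measure \eqref{eq:measure} is defined with $\bar c_1,\bar c_2$ in place of $c_1,c_2$. Write
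\[
 m=\E\phi(0),\qquad M=L^{-3}\int_\T\phi,\qquad
 \Xi=\hbar^{-1}\operatorname{Cov}(\phi(0))-\bar c_1I.
\]
The following condition expresses that the volume is large and only one phase is present.

\begin{condition}\label{ass:pure}
$\E\exp(|M-m|/\hbar)\leq2$.
\end{condition}

\begin{proposition}\label{prop:eos}
Let $\hbar_n\to0$, $a_n\leq1$ and $L_n\to\infty$. Let $V_n$ be admissible polynomials converging coefficientwise to an admissible $V_\infty$, and let $h_n\in\R^N$. Suppose that the corresponding measures satisfy Assumption~\ref{ass:pure} and that $m_n\to m_\infty$.
\begin{enumerate}[label=(\alph*)]
\item The matrices $\Xi_n$ are bounded, and
\[
 h_n=\nabla V_n(m_n)+\frac{\hbar_n}2D^3V_n(m_n)\,\Xi_n+O(\hbar_n^{3/2}).
\]
\item If also $a_n\to0$, then $H_\infty=D^2V_\infty(m_\infty)$ is nonnegative and
\[
 \Xi_n\longrightarrow\frac1{4\pi}\bigl(I-H_\infty^{1/2}\bigr).
\]
\end{enumerate}
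\end{proposition}

We usually omit $n$, and constants in this section are independent of it. Put
\[
 g=\sqrt\hbar,\qquad \psi=\frac{\phi-m}g,\qquad
 H=D^2V(m),\qquad \sT=D^3V(m),\qquad \sQ=D^4V.
\]

We use Gaussian domination \cite{FSS}. It holds on even tori for the nearest neighbour interaction in \eqref{eq:measure} and an arbitrary single site potential. It states that
\begin{equation}\label{eq:GD}
 \E\exp\la\psi,f\ra\leq\exp\bigl(\tfrac12\la f,(-\Delta_a)^{-1}f\ra\bigr)
 \qquad\text{whenever }\int_\T f=0,
\end{equation}
where $\la\cdot,\cdot\ra$ is the inner product of $L^2(\T;\R^N)$.

The Langevin equation of \eqref{eq:measure} is a finite system of SDEs with a confining polynomial potential. Take its stationary solution for $t\in\R$, together with its noise $\xi$. Define $\psi^{:n:}$ by the same polynomials as $X^{:n:}$. Taylor expansion of $\nabla V_{\rm ren}$ about $m$ gives
\begin{equation}\label{eq:langevin}
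 (\partial_t-\Delta_a+H)\psi=-\kappa-\tfrac g2\sT\psi^{:2:}-g^2\cW+\sqrt2\,\xi,
\end{equation}
where
\[
 \kappa=g^{-1}(\nabla V(m)-h),\qquad \cW=\tfrac16\sQ\psi^{:3:}+b_0+b\psi.
\]
The constant $\kappa$ is not yet known to be bounded.

The field $S_j\psi$ is a time average of $\psi$ tested against a function whose Fourier transform is bounded by one and supported in $|k|\leq2^{j+1}$. We have
\[
 L^{-3}\sum_{0<|k|\leq2^{j+1}}\lambda(k)^{-1}\leq C2^j.
\]
Thus \eqref{eq:GD} controls its nonzero spatial modes, and Assumption~\ref{ass:pure} controls the zero mode. It follows that
\begin{equation}\label{eq:apriori}
 \psi\in\cC^{-1/2}.
\end{equation}

\subsection{A uniform bound for the remainder}

Set
\[
 w=\psi-X,\qquad v=w+Y,\qquad \rho_j=v_j+B_jw,\qquad
 \cN=1+\sup_{j\geq0}2^{7j/5}\|\rho_j\|_1.
\]
Here $B_jw$ is a pointwise product, and $\rho_j$ is a sequence of fields rather than the blocks of one field.

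On a fixed lattice, $w$, $\partial_tv$ and $\partial_tB$ have moments of all orders. For large $j$, the blocks involve only temporal frequencies of order $4^j$. Hence $\|\rho_j\|_1=O(4^{-j})$ with a lattice dependent constant, and $\cN<\infty$. We shall bound $\cN$ uniformly.

For $0<\theta\leq1$, we use the notation
\[
 f\in\cL_\theta\iff\|f\|_{1/\theta}\leq C\cN^\theta,\qquad
 f\in\cC^s_\theta\iff\|f\|_{s,1/\theta}\leq C\cN^\theta.
\]
These classes increase with $\theta$, and the indices $\theta$ add in H\"older's inequality and in Lemma~\ref{lem:besov}. A field in $\cC^s$ belongs to $\cC^s_\theta$ for every $\theta>0$. The symbol $\theta+$ denotes any slightly larger index.

\begin{lemma}\label{lem:interp}
Let $\vartheta(s)=(10s+5)/18$. Then $w\in\cL_{5/18}$,
\[
 v\in\cC^s_{\vartheta(s)}\quad(0\leq s\leq\tfrac35),\qquad
 w\in\cC^s_{\vartheta(s)}\quad(0\leq s\leq\tfrac12),
\]
and $2^{11j/10}\rho_j\in\cL_{8/9}$ uniformly in $j$.
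\end{lemma}

\begin{proof}
Put $\eta=1/100$. At a fixed space-time point, define
\[
 Z=1+\sum_j2^{-\eta j}\bigl(2^{-j/2}|v_j|+2^{j/2}|Y_j|+2^j|B_j|\bigr),\qquad
 R=1+\sum_j2^{(7/5-\eta)j}|\rho_j|.
\]
By \eqref{eq:apriori} and Lemma~\ref{lem:wick}, all moments of $Z$ are bounded. Also $\E R\leq C\cN$.

Split at the random frequency $\ell=C_0Z^2R^{10/19}$, where $C_0\geq1$. Then $R\leq\ell^{19/10}$. Using $v_j=\rho_j-B_jw$ for $2^j>\ell$ gives
\[
 |w|\leq|Y|+\sum_{2^j\leq\ell}|v_j|+\sum_{2^j>\ell}\bigl(|\rho_j|+|B_j||w|\bigr)
 \leq CZ\ell^{1/2+\eta}+CZ\ell^{-1+\eta}|w|.
\]
For large $C_0$, the last term is at most $|w|/2$. Thus $|w|\leq CZ\ell^{1/2+\eta}$.

Let $0\leq s\leq11/10$. If $2^j>\ell$, the definition of $R$ gives $2^{js}|\rho_j|\leq\ell^{s+1/2+\eta}$. If $2^j\leq\ell$, use $|\rho_j|\leq|v_j|+|B_j||w|$. In both cases,
\[
 2^{js}|\rho_j|\leq CZ^2\ell^{s+1/2+\eta}.
\]
For $s\leq3/5$, the same bound holds for $2^{js}|v_j|\leq2^{js}|\rho_j|+Z|w|$.

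Each of these bounds has the form $CZ^CR^\beta$, where $\beta=(10s+5.1)/19<\vartheta(s)$ and $s=0$ for $w$ itself. H\"older's inequality bounds its $L^{1/\vartheta(s)}$ norm by $C(\E R)^\beta\leq C\cN^{\vartheta(s)}$. Finally, $w=v-Y$ and $Y\in\cC^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:closure}
We have $\cN\leq C$. Consequently,
\begin{equation}\label{eq:uniform}
 \|v\|_{3/5,18/11}+\|w\|_{2/5,2}+\|\psi^{:2:}\|_{-1,1}+\|\cW\|_{-3/2,1}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations for $X$ and $-Y$ from \eqref{eq:langevin} gives
\begin{equation}\label{eq:v}
\begin{aligned}
 (\partial_t-\Delta_a+1)v
 &=-\kappa+(I-H)\psi-\tfrac g2\sT(2X\otimes w+w\otimes w)\\
 &\quad-\tfrac{g^2}6\sQ(3X\otimes w\otimes w+w^{\otimes3})-g^2(Aw+b_0+b\psi).
\end{aligned}
\end{equation}
We show that, apart from $\kappa$ and $A\succ w$, all terms lie in $\cC^{-3/5}_{9/10}$. Lemma~\ref{lem:interp} will be used in the forms
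\[
 w\in\cL_{5/18}\cap\cC^{3/10}_{4/9}\cap\cC^{2/5}_{1/2},\qquad v\in\cC^{3/5}_{11/18}.
\]

\emph{Terms without $A$.}
We have $\psi\in\cC^{-1/2}$, $w\otimes w\in\cL_{5/9}$ and $w^{\otimes3}\in\cL_{5/6}$. Both paraproducts of $X$ with $w$, and both paraproducts of $X$ with $w\otimes w$, belong to $\cC^{-1/2}_{5/9+}$. Moreover,
\begin{equation}\label{eq:Xw}
 X\circ w=X\circ v-X\circ Y,\qquad X\circ v\in\cL_{11/18+},\qquad X\circ Y\in\cC^{-1/20}.
\end{equation}
This controls $X\otimes w$.

For the remaining resonant product, write $(w\otimes w)_j=w\otimes w_j+w_j\otimes w+E_j$, where
\[
 E_j(y)=\int K_j(y')\bigl(w(y-y')-w(y)\bigr)^{\otimes2}\,dy'-\mathbf 1_{\{j=0\}}w(y)^{\otimes2}.
\]
Since $w\in\cC^{3/10}_{4/9}$, the increment bound and \eqref{eq:kernels} give $2^{3j/5}E_j\in\cL_{8/9}$. Hence $\sum_j\tilde X_j\otimes E_j\in\cL_{8/9+}$.

The other two terms in $X\circ(w\otimes w)$ equal $(X\circ w)\otimes w$ up to a permutation of indices. By \eqref{eq:Xw},
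\[
 (X\circ v)\otimes w\in\cL_{8/9+},\qquad (X\circ Y)\otimes w\in\cC^{-1/20}_{1/2+}.
\]
Since $8/9<9/10$, all these terms have the required bound.

\emph{The term containing $A$.}
Insert $w_j=-Y_j-B_jw+\rho_j$ into $A\circ w$. This gives
\begin{equation}\label{eq:Aw}
\begin{aligned}
 Aw+b_0+b\psi
 &=A\succ w+A\prec w-(A\circ Y-b_0-bX)\\
 &\quad-(A\circ B-b)w+\sum_j\tilde A_j\rho_j.
\end{aligned}
\end{equation}
By Lemmas~\ref{lem:besov}, \ref{lem:wick} and \ref{lem:interp}, the last four terms belong respectively to
\[
 \cC^{-3/5}_{1/2+},\qquad \cC^{-3/5},\qquad \cC^{-1/20}_{1/2+},\qquad \cL_{8/9+}.
\]

\emph{Closing the estimate.}
We have proved that
\[
 v=-\kappa-g^2\cI(A\succ w)+\cI\mathcal R,\qquad \mathcal R\in\cC^{-3/5}_{9/10}.
\]
The constant does not contribute to blocks $j\geq1$. For these blocks, the frequency supports give
\[
 \rho_j(y)=(\cI\mathcal R)_j(y)
 -g^2\sum_{|i-j|\leq2}\int K_j^\cI(y')A_i(y-y')\bigl[S_{i-4}w(y-y')-w(y)\bigr]\,dy'.
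\]
The first term has $L^1(\Omega)$ norm at most $C2^{-7j/5}\cN^{9/10}$. The square bracket has $L^2(\Omega)$ norm at most $C(2^{-j}+|y'|)^{2/5}\cN^{1/2}$. Since $\|A_i\|_2\leq C2^i$, estimate \eqref{eq:kernels} bounds the sum in $L^1(\Omega)$ by
\[
 C\,4^{-j}\,2^j\,2^{-2j/5}\cN^{1/2}=C2^{-7j/5}\cN^{1/2}.
\]
Lemma~\ref{lem:interp} also gives $\|\rho_0\|_1\leq C\cN^{8/9}$. Therefore $\cN\leq C\cN^{9/10}$. Since $\cN$ is finite, it is uniformly bounded.

The bounds for $v$ and $w$ in \eqref{eq:uniform} now follow from Lemma~\ref{lem:interp}. For the other two, expand $\psi=X+w$ in $\psi^{:2:}$ and $\cW$. The only terms not estimated above are $X^{:2:}\in\cC^{-1}$, $X^{:3:}\in\cC^{-3/2}$ and $A\succ w\in\cC^{-1}_{5/18+}$.
\end{proof}

\subsection{Identification of the covariance}

\begin{proof}[Proof of Proposition~\ref{prop:eos}]
For a stationary field, $\E f=\E S_0f$. Thus \eqref{eq:uniform} bounds $\Xi=\E\psi^{:2:}$ and $\E\cW$. Taking expectations in \eqref{eq:langevin} and using $\E\psi=0$ gives
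\[
 h=\nabla V(m)+\tfrac\hbar2\sT\,\Xi+\hbar^{3/2}\E\cW.
\]
This proves (a).

\emph{The limiting spectral measure.}
Suppose $a_n\to0$. Let $\Sigma_n$ and $\Sigma_n^X$ be the matrix valued space-time spectral measures of $\psi$ and $X$. By \eqref{eq:GD}, the spatial marginal of $\Sigma_n$ has mass at most $L^{-3}\lambda(k)^{-1}I$ at $k\neq0$. Its mass at $k=0$ tends to zero by Assumption~\ref{ass:pure}. Every subsequence therefore has a further subsequence along which $\Sigma_n$ converges vaguely to a locally finite measure $\Sigma$ on $\R^4$. This limit has no atom at the origin.

Let $f\in C_c^\infty(\R^4\setminus\{0\})$ be real, and apply the Fourier multiplier $f(D)$ to \eqref{eq:langevin}. It annihilates $\kappa$, so \eqref{eq:uniform} gives
\[
 \bigl\|f(D)(\partial_t-\Delta_a+H)\psi-\sqrt2f(D)\xi\bigr\|_1\leq C_fg\longrightarrow0.
\]
By \eqref{eq:apriori}, both terms on the left are bounded in every $L^p(\Omega)$. The convergence therefore holds in $L^2(\Omega)$. Comparing their covariance matrices, we obtain
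\[
 (i\omega+|k|^2+H_\infty)\,\Sigma(dq)\,(-i\omega+|k|^2+H_\infty)
 =2I\,\frac{d\omega\,dk}{(2\pi)^4}\qquad\text{on }\R^4\setminus\{0\}.
\]
Thus, on $\{\omega\neq0\}$,
\begin{equation}\label{eq:Sigma}
 \Sigma(dq)=2\bigl[\omega^2+(|k|^2+H_\infty)^2\bigr]^{-1}\frac{d\omega\,dk}{(2\pi)^4}.
\end{equation}
Suppose $H_\infty$ had an eigenvalue $-e<0$. Integrating \eqref{eq:Sigma} over $|\omega|<1$ would give a density comparable to $||k|^2-e|^{-1}$ near the sphere $|k|^2=e$. This is not locally integrable. Hence $H_\infty\geq0$. The matrix $i\omega+|k|^2+H_\infty$ is then invertible away from the origin, and \eqref{eq:Sigma} holds on all of $\R^4$.

\emph{High frequencies.}
The matrix $\Xi_n$ is the total mass of $\Sigma_n-\Sigma_n^X$. The contribution of block $j$ is
\[
 \E\bigl[X_j\otimes\tilde w_j+w_j\otimes\tilde X_j+w_j\otimes\tilde w_j\bigr].
\]
The field $Y$ is orthogonal to the first Wiener chaos. We may therefore replace $w$ by $v$ in the first two terms. By \eqref{eq:uniform}, the whole expression is at most $C2^{-j/10}$, uniformly in $n$.

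We can thus let $n\to\infty$ in finitely many blocks and then sum over $j$. Integrating \eqref{eq:Sigma} in $\omega$ gives
\[
 \lim_n\Xi_n=\int_{\R^3}\bigl[(|k|^2+H_\infty)^{-1}-(|k|^2+1)^{-1}I\bigr]\frac{dk}{(2\pi)^3}
 =\frac1{4\pi}\bigl(I-H_\infty^{1/2}\bigr).
\]
The limit is independent of the subsequence, which proves (b).
\end{proof}

\section{From the equation of state to the pressure}\label{sec:pressure}

Fix an admissible $V$, and return to the constants $c_1,c_2$. From now on, $t$ is a mass parameter. Put
\[
 V^t(z)=V(z)+\frac t2|z|^2,\qquad
 U^t(z)=V^t(z)-\frac\hbar{12\pi}\tr\bigl(D^2V(z)+tI\bigr)_+^{3/2}.
\]
The function $U^t(z)$ is continuously differentiable in $(t,z)$, with
\begin{equation}\label{eq:dtU}
 \partial_tU^t(z)=\tfrac12|z|^2-\hbar\,\Omega(t,z),\qquad
 \Omega(t,z)=\frac1{8\pi}\tr\bigl(D^2V(z)+tI\bigr)_+^{1/2}.
\end{equation}
Let $P(t,h)$ be the pressure of $V^t$. It is jointly convex, because
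\[
 (V^t)_{\rm ren}=V_{\rm ren}+\tfrac t2\bigl(|z|^2-\hbar Nc_1\bigr).
\]

\subsection{Gradients of the pressure}

Suppose that $P$ is differentiable at $(t,h)$. Convexity gives, as $L\to\infty$,
\begin{equation}\label{eq:derivatives}
 \E\phi(0)\to\nabla_hP,\qquad
 \tfrac12\bigl(\hbar Nc_1-\E|\phi(0)|^2\bigr)\to\partial_tP.
\end{equation}
Assumption~\ref{ass:pure} also holds for all large $L$. Indeed,
\[
 \frac\hbar{L^3}\log\E\,e^{L^3u\cdot M/\hbar}\longrightarrow P(t,h+u)-P(t,h),\qquad u\in\R^N.
\]
Differentiability and Chernoff's bound give $M\to\nabla_hP$ in probability. Jensen's inequality bounds every fixed exponential moment of $M$ uniformly in $L$. Hence $\E\exp(|M-\E M|/\hbar)\to1$.

To apply Proposition~\ref{prop:eos}, we must change the counterterms. The measure defined by $(V^t,c_1,c_2)$ equals the measure defined by $(\tilde V,\bar c_1,\bar c_2)$, where
\begin{equation}\label{eq:shift}
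 \tilde V=V^t+\frac\hbar2(\bar c_1-c_1)\tr D^2V-\frac{\hbar^2}{12}(\bar c_2-c_2)\sum_{i,j,k}(\partial_{ijk}V)^2.
\end{equation}
This follows from \eqref{eq:ren}, since $\tilde V-V^t$ has degree at most two. As $L\to\infty$, we have $\bar c_2\to c_2$ and
\begin{equation}\label{eq:c1limit}
 \bar c_1-c_1\longrightarrow-\int_{[-\pi/a,\pi/a]^3}\frac{dk}{(2\pi)^3\lambda(k)(1+\lambda(k))}.
\end{equation}
The last expression is bounded for $a\leq1$ and tends to $-1/(4\pi)$ as $a\to0$.

We also need the dependence of the counterterms on $a$:
\begin{equation}\label{eq:cscale}
 c_1(a)=c_1(1)/a,\qquad |a\,c_2'(a)|\leq C\qquad(0<a\leq1).
\end{equation}
For the second bound, write $c_2(a)=\sum_{\mathbb Z^3}\gamma^3$, where $\gamma$ is the kernel of $(a^2-\Delta_1)^{-1}$. Then $\partial_a\gamma=-2a\,\gamma*\gamma$ and $\|\gamma\|_{\ell^2}^2\leq C/a$. Hence $|ac_2'|\leq6a^2\|\gamma\|_{\ell^2}^4\leq C$.

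\begin{proposition}\label{prop:gradients}
Let $K\subset\R\times\R^N$ be compact. There is $C_K$ with the following property. For every $\eta>0$ there is $\delta>0$ such that, for $a,\hbar\leq\delta$ and every differentiability point $(t,h)\in K$ of $P$, the vector $m=\nabla_hP(t,h)$ satisfies
\[
 |m|\leq C_K,\qquad |h-\nabla U^t(m)|\leq\eta\hbar,\qquad
 |\partial_tP(t,h)+\partial_tU^t(m)|\leq\eta\hbar.
\]
\end{proposition}

\begin{proof}
It suffices to consider sequences $a,\hbar\to0$ and differentiability points $(t,h)\in K$. We show that $m$ is bounded and that the two errors are $o(\hbar)$. For each term of the sequence, choose $L$ as large as needed, so that Assumption~\ref{ass:pure} holds. We also require the errors in \eqref{eq:derivatives}, in \eqref{eq:c1limit} and in $\bar c_2\to c_2$ to be at most $\hbar^2$.

\emph{Boundedness of the magnetisation.}
Suppose that $\mu=|m|\to\infty$ and $m/\mu\to e$ along a subsequence. We claim that $\mu^{-3}h\to\nabla W_4(e)$. This is a contradiction, because $h$ is bounded and $e\cdot\nabla W_4(e)=4W_4(e)>0$.

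First suppose $a\mu\leq1$, and write $\phi(x)=\mu\phi'(\mu x)$. The law of $\phi'$ has the form \eqref{eq:measure} with
\[
 a'=\mu a,\qquad \hbar'=\hbar/\mu,\qquad h'=\mu^{-3}h,\qquad V'(z)=\mu^{-4}V^t(\mu z).
\]
Its counterterm constants are $c_1(a')$ and $c_2(a)$, and Assumption~\ref{ass:pure} is unchanged by this scaling. By \eqref{eq:cscale},
\[
 (\hbar')^2|c_2(a)-c_2(a')|\leq C\hbar^2\mu^{-2}\log\mu\longrightarrow0.
\]
For large enough $L$, the potential obtained from $V'$ by \eqref{eq:shift} therefore converges to $W_4$. Proposition~\ref{prop:eos}(a) gives $h'\to\nabla W_4(e)$.

Next suppose $a\mu>1$. Integration by parts and translation invariance give
\[
 h=\E\nabla(V^t)_{\rm ren}(\phi(0)).
\]
By \eqref{eq:GD} and Assumption~\ref{ass:pure}, $\|\phi(0)-m\|_3\leq C\sqrt{\hbar/a}=o(\mu)$. Also $c_1+c_2\leq C/a\leq C\mu$, so the counterterms contribute $O(\mu^2)$. Again $\mu^{-3}h\to\nabla W_4(e)$.

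\emph{The two identities.}
We may now pass to a subsequence along which $t$ and $m$ converge. Let $H_\infty$ be the limit of $D^2V^t(m)$. Apply Proposition~\ref{prop:eos} to the potentials \eqref{eq:shift}. Together with \eqref{eq:c1limit}, part (b) gives $H_\infty\geq0$ and
\[
 \hbar^{-1}\operatorname{Cov}(\phi(0))-c_1I=\Xi+(\bar c_1-c_1)I\longrightarrow-\frac1{4\pi}H_\infty^{1/2}.
\]
Part (a) and \eqref{eq:derivatives} now yield
\begin{align*}
 h&=\nabla V^t(m)-\frac\hbar{8\pi}D^3V(m)H_\infty^{1/2}+o(\hbar),\\
 \partial_tP&=-\frac12|m|^2+\frac\hbar{8\pi}\tr H_\infty^{1/2}+o(\hbar).
\end{align*}
The right sides equal $\nabla U^t(m)+o(\hbar)$ and $-\partial_tU^t(m)+o(\hbar)$, respectively.
\end{proof}

\subsection{Comparison with the one-loop pressure}

Define
\[
 P_\lp(t,h)=\max_z\{h\cdot z-U^t(z)\}.
\]
Fix $r>0$. Choose $R$ such that $z\cdot\nabla V(z)\geq(r+1)|z|$ for $|z|\geq R$. Then choose any $T\geq2$ such that $D^2V+TI\geq2I$ on the ball $|z|\leq R$. We work in the cone
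\[
 K=\{(t,h):0\leq t\leq T,\ |h|\leq r+Rt\}.
\]
If $(t,h)\in K$ and $|z|\geq R$, then $z\cdot(\nabla V^t(z)-h)\geq|z|$. Consequently,
\begin{equation}\label{eq:inside}
 (t,h)\in K,\quad|\nabla V^t(z)-h|<1\quad\Longrightarrow\quad|z|<R.
\end{equation}

Let $\cE_P(t,h)$ be the set of limits of $\nabla P$ along differentiability points tending to $(t,h)$. It is compact and nonempty, and its convex hull is $\partial P(t,h)$ \cite[Theorem~25.6]{Rock}. Let $\cE_{P_\lp}(t,h)$ consist of the pairs $(-\partial_tU^t(z),z)$, where $z$ is a maximiser in the definition of $P_\lp$. For either $F=P$ or $F=P_\lp$, the one-sided directional derivatives are
\begin{equation}\label{eq:directional}
 F'(t,h;s,u)=\max_{(\tau,z)\in\cE_F(t,h)}(s\tau+u\cdot z).
\end{equation}
For $P_\lp$, this is the formula for differentiating a maximum of continuously differentiable functions.

Fix $\eta\in(0,1)$. For sufficiently small $a$ and $\hbar$, every $(\tau,z)\in\cE_F(t,h)$ with $(t,h)\in K$ satisfies
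\begin{equation}\label{eq:structure}
 |z|<R,\qquad |h-\nabla U^t(z)|\leq\eta\hbar,\qquad |\tau+\partial_tU^t(z)|\leq\eta\hbar.
\end{equation}
For $P$, apply Proposition~\ref{prop:gradients} on a neighbourhood of $K$. For $P_\lp$, the maximisers are uniformly bounded and both errors vanish. In either case, \eqref{eq:inside} then gives $|z|<R$.

\begin{proposition}\label{prop:comparison}
For every $\epsilon>0$ there is $\delta>0$ such that, for $a,\hbar\leq\delta$, there is a constant $c=c(a,\hbar)$ with
\[
 |P-P_\lp-c|\leq\epsilon\hbar\qquad\text{on }K.
\]
\end{proposition}

\begin{proof}
\emph{Large mass.}
For small $\hbar$, the function $U^T$ is smooth on $|z|\leq R$ and satisfies $D^2U^T\geq I$ there. By \eqref{eq:structure}, the second components of any elements of $\cE_P(T,h)$ and $\cE_{P_\lp}(T,h)$ differ by at most $2\eta\hbar$. Thus \eqref{eq:directional} shows that $(P-P_\lp)(T,\cdot)$ has Lipschitz constant at most $2\eta\hbar$ on $|h|\leq r+RT$. With $c=(P-P_\lp)(T,0)$, we obtain
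\begin{equation}\label{eq:terminal}
 |(P-P_\lp)(T,h)-c|\leq2\eta\hbar(r+RT).
\end{equation}

\emph{Characteristic directions.}
Put $\mathcal A(t,u)=\frac12|u|^2+\hbar\Omega(t,u)$. For $(\tau,z)\in\cE_F(t,h)$ and $|u|\leq R$, equations \eqref{eq:dtU} and \eqref{eq:structure} give
\[
 \Bigl|\tau+u\cdot z-\mathcal A(t,u)+\tfrac12|u-z|^2-\hbar\bigl(\Omega(t,z)-\Omega(t,u)\bigr)\Bigr|\leq\eta\hbar.
\]
The function $\Omega(t,\cdot)$ is H\"older continuous with exponent $1/2$ on bounded sets. Also $C\hbar d^{1/2}-d^2/2\leq C'\hbar^{4/3}$ for all $d\geq0$. For small $\hbar$, it follows that
\begin{align}
 F'(t,h;1,u)&\leq\mathcal A(t,u)+2\eta\hbar&&\text{for all }|u|\leq R,\label{eq:upper}\\
 F'(t,h;1,z)&\geq\mathcal A(t,z)-\eta\hbar&&\text{for }(\tau,z)\in\cE_F(t,h).\label{eq:lower}
\end{align}

\emph{Comparison.}
Let $(F,G)$ be either $(P,P_\lp)$ or $(P_\lp,P)$, and set
\[
 d(t)=\max_{|h|\leq r+Rt}(F-G)(t,h).
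\]
This function is continuous. For $t<T$, take a maximising $h$ and any $(\tau,z)\in\cE_F(t,h)$. Since $|z|<R$, the point $(t+s,h+sz)$ lies in $K$ for small $s>0$. Applying \eqref{eq:lower} to $F$ and \eqref{eq:upper} to $G$ gives
\[
 \liminf_{s\downarrow0}\frac{d(t+s)-d(t)}s\geq-3\eta\hbar.
\]
Hence $d(t)\leq d(T)+3\eta\hbar T$. Use both choices of $(F,G)$ and \eqref{eq:terminal}, and take $\eta$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:comparison} at $t=0$.

For (b), note that $U_\hbar^*(h)-U_\hbar^*(0)\geq(r+1)|h|-C$, uniformly for $\hbar\leq1$. Apply (a) on a ball of sufficiently large radius $r'$. For $|z|\leq r$, the concave functions
\[
 h\cdot z-P(h)+P(0),\qquad h\cdot z-U_\hbar^*(h)+U_\hbar^*(0)
\]
vanish at $h=0$ and are negative on $|h|=r'$. Both suprema are therefore attained in that ball, where the functions differ by at most $\epsilon\hbar$. Since $U_\hbar^*(0)=-\min U_\hbar$, this proves (b).

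By \eqref{eq:directional}, $\partial_hP(0,h)$ is the convex hull of the second components of $\cE_P(0,h)$. Every pure magnetisation is thus such a component, and (c) follows from \eqref{eq:structure}.
\end{proof}

The applications require one further consequence: each pure magnetisation is close to an almost global minimiser.

\begin{lemma}\label{lem:minimiser}
For every $\epsilon>0$ and all sufficiently small $a,\hbar$, the following holds. Let $(t,h)\in K$ with $t\leq T-1$, let $(\tau,m)\in\cE_P(t,h)$, and let $0<s\leq1$. There is $z$ with $|z|<R$ such that
\[
 U^t(z)-h\cdot z+\frac s2|z-m|^2\leq\min_{z'}\{U^t(z')-h\cdot z'\}+(Cs+\epsilon)\hbar.
\]
The constant $C$ is independent of $s$ and $\epsilon$.
\end{lemma}

\begin{proof}
Convexity and \eqref{eq:structure} give
\[
 P(t+s,h+sm)-P(t,h)\geq s(\tau+|m|^2)\geq\tfrac s2|m|^2-Cs\hbar.
\]
By Proposition~\ref{prop:comparison}, the same inequality holds for $P_\lp$ with an additional error $\epsilon\hbar$. Let $z$ be a maximiser for $P_\lp(t+s,h+sm)$. Equation \eqref{eq:dtU} gives $U^{t+s}(z)\geq U^t(z)+\frac s2|z|^2-Cs\hbar$. Substituting this bound and completing the square proves the assertion.
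\end{proof}

\begin{remark}[The continuum limit]\label{rem:continuum}
Fix a small $\hbar$. By \eqref{eq:structure}, the functions $P-P(0,0)$ are Lipschitz on $K$, uniformly as $a\to0$. They therefore have uniform subsequential limits, which are convex and satisfy Proposition~\ref{prop:comparison}.

Under such convergence, limits of subgradients are subgradients. At a differentiability point of the limit, the subdifferentials converge to its gradient \cite[Theorem~24.5]{Rock}. Hence Theorem~\ref{thm:main} and the two theorems below also hold for each continuum limit point, in the interior of the stated parameter ranges. In particular, a jump of the derivative that is uniform in $a$ persists in the limit.
\end{remark}

\section{First-order transitions from a cubic term}\label{sec:landau}

Let $W_3\not\equiv0$ be a homogeneous cubic polynomial, and consider
\[
 V^t(z)=\frac t2|z|^2+W_3(z)+W_4(z).
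\]
Minimising along each ray gives Landau's transition point
\[
 t_c=\max_{|e|=1}\frac{W_3(e)^2}{2W_4(e)}>0.
\]
For $t>t_c$, the origin is the only minimiser of $V^t$. For $t<t_c$, the minimum is negative. At $t=t_c$, the minimisers are the origin and a nonempty compact set not containing it. Let $s_*>0$ be the distance of that set from the origin.

\begin{theorem}\label{thm:landau}
For every $\epsilon>0$ there is $\delta>0$ such that, for $a,\hbar\leq\delta$, there is $t_*$ with $|t_*-t_c|\leq\epsilon$ and
\[
 \partial_t^+P(t_*,0)-\partial_t^-P(t_*,0)\geq\tfrac12s_*^2-\epsilon.
\]
Thus the model has a first-order transition, with a latent heat bounded below uniformly in the cutoff.
\end{theorem}

\begin{proof}
We may assume $\epsilon<s_*^2/4$. Take $T\geq t_c+2$ in the definition of $K$. By \eqref{eq:directional}, each one-sided derivative $\partial_t^\pm P(t,0)$ is the first component of some $(\tau,m)\in\cE_P(t,0)$.

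Consider sequences with $a,\hbar\to0$, $t\to\bar t\in[0,t_c+1]$ and $m\to\bar m$. Lemma~\ref{lem:minimiser} with $s=1$ shows that $\bar m$ minimises $V^{\bar t}$. By \eqref{eq:structure}, $\tau\to-|\bar m|^2/2$.

Choose $0<\epsilon'<\min\{\epsilon,t_c,1\}$ so small that every minimiser $z$ of $V^t$ with $|t-t_c|\leq\epsilon'$ satisfies one of
\[
 \tfrac12|z|^2<\tfrac\epsilon4,\qquad \tfrac12|z|^2>\tfrac12s_*^2-\tfrac\epsilon4.
\]
The first alternative holds at $t_c+\epsilon'$. After decreasing $\epsilon'$, the second holds at $t_c-\epsilon'$, because $V^t\geq0$ on a fixed neighbourhood of the origin for $t$ near $t_c$.

For small $a$ and $\hbar$, the numbers $-\partial_t^\pm P(t,0)$ therefore avoid the interval
\[
 \bigl[\tfrac\epsilon2,\ \tfrac12s_*^2-\tfrac\epsilon2\bigr]
 \qquad\text{for all }|t-t_c|\leq\epsilon'.
\]
They lie above it at $t_c-\epsilon'$ and below it at $t_c+\epsilon'$. These derivatives are monotone in $t$, so they jump across the whole interval at some $t_*$.
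\end{proof}

\begin{example}
The three-state Potts field theory has $z\in\mathbb C$, $W_3=-\operatorname{Re}z^3$ and $W_4=|z|^4$. Here $t_c=1/2$ and $s_*=1/2$.

The Landau--de Gennes theory takes values in the symmetric traceless $3\times3$ matrices, with $W_3(Q)=-\tr Q^3$ and $W_4(Q)=(\tr Q^2)^2$. Its nonzero classical minimisers form a projective plane. Theorem~\ref{thm:landau} applies to both models, although the second has flat directions.
\end{example}

\section{Selection among degenerate minima}\label{sec:selection}

Let $V$ be admissible. Denote its set of minimisers by $\mathcal M$, and set
\[
 \mathcal M_\lp=\Bigl\{z\in\mathcal M:\ \tr(D^2V(z))^{3/2}=\max_{\mathcal M}\tr(D^2V)^{3/2}\Bigr\}.
\]

\begin{theorem}\label{thm:selection}
For every $\epsilon>0$ there is $\delta>0$ such that, for $a,\hbar\leq\delta$ and $|h|\leq\delta\hbar$, every pure magnetisation at $h$ lies within distance $\epsilon$ of $\mathcal M_\lp$.
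\end{theorem}

\begin{proof}
Consider sequences $a,\hbar\to0$ and $h=o(\hbar)$, with pure magnetisations $m\to\bar m$. It suffices to show that $\bar m\in\mathcal M_\lp$.

Fix $s\in(0,1]$. Apply Lemma~\ref{lem:minimiser} at $t=0$, and bound its right side by testing at a point of $\mathcal M_\lp$. We obtain bounded points $z$ such that
\[
 V(z)-\min V+\frac s2|z-m|^2+\hbar\Bigl(V_\lp(z)-\min_{\mathcal M}V_\lp\Bigr)\leq Cs\hbar+o(\hbar).
\]
It follows that $z\to\bar m$ and $\bar m\in\mathcal M$. Discarding the nonnegative terms $V(z)-\min V$ and $\frac s2|z-m|^2$, and dividing by $\hbar$, gives
\[
 V_\lp(\bar m)\leq\min_{\mathcal M}V_\lp+Cs.
\]
Letting $s\downarrow0$ completes the proof.
\end{proof}

\begin{example}
For $z=(x,y)\in\R^2\times\R^2$, take
\[
 V(x,y)=\tfrac14(|x|^2-1)^2+\tfrac12\sum_{i=1}^2(1+x_i^2)y_i^2+\tfrac14|y|^4.
\]
The classical minima form the circle $|x|=1$, $y=0$. On it, the Hessian has eigenvalues $0$, $2$, $1+x_1^2$ and $1+x_2^2$. Strict convexity of $u\mapsto(1+u)^{3/2}$ shows that $\mathcal M_\lp$ consists of the four points on the coordinate axes.

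For small $\hbar$, all pure magnetisations at $h=0$ are close to these four points, and by symmetry each of the four occurs. Since $\tr D^2V$ is constant on the circle, a finite change of the Wick constant $c_1$ does not affect this selection.
\end{example}

\begin{remark}
For the $O(N)$ potential $V=\frac14(|z|^2-1)^2$, Theorem~\ref{thm:selection} places the pure magnetisations at $h=0$ near the unit sphere. Theorem~\ref{thm:main}(c) then gives, for every $N\geq1$,
\[
 |m|=1+\frac{3\sqrt2}{8\pi}\,\hbar+o(\hbar).
\]
\end{remark}

\end{document}
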